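\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fb}{\bar F}
\setlist[enumerate]{label=\textnormal{(\alph*)},itemsep=2pt}

\title{Who Pays for Returns When Many Firms Compete?\\
Commissions, Prices, and Prominence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A marketplace divides the cost of a returned product among the consumer, the firm, and itself. We study this choice when many firms post prices and consumers search by trying products. The analysis covers every price equilibrium, including mixed and asymmetric ones, general log-concave match densities, and return losses and inspection costs of any size at which the market is viable. When listings are numerous and each suits few shoppers, the commission determines the payer. Below the rate that the platform would choose freely, it assigns costs to firms, and consumers pay more than the full cost of each return through charges and prices. Above that rate, the platform contributes and firms pay nothing. Consumers are charged exactly the loss only at that rate. Prices converge to one break-even level if firms' liability is at most an explicit threshold. Above it, prices remain dispersed and prominence loses its value. Competition also reverses welfare conclusions obtained for duopoly: firm liability is never best for consumers or for total welfare, and a shift toward consumer payment induced by advertising can raise both.
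\end{abstract}
\medskip
\noindent\textit{Keywords}: product returns; platform commissions; price-directed search; price dispersion; sponsored rankings.

\section{Introduction}\label{sec:intro}

A shopper looking for a winter coat on a large marketplace can sort hundreds of listings by price. Most are the wrong size or style. Among the rest, she learns what she likes only by ordering a coat and putting it on. If it disappoints, another seller is always available. No seller in such a market has much profit out of which to pay for the coats she sends back.

\citet{li2026} ask how a platform that earns commissions and sells prominence should divide this bill. They solve a duopoly with uniform match values, for small return losses and on several verified parameter intervals. Inspection in their model is costly enough, relative to a return, to support a pure price equilibrium. They find that firm-paid free returns can be the best policy for consumers, and that advertising can lead the platform to abandon it. Their question remains open for the market our shopper faces. Who pays when sellers are numerous, a return is expensive, and opening another listing costs very little? Who should pay?

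The obstacle is the pricing game. When posted prices direct search, a small price cut changes the order in which products are tried. Equilibria are then generally mixed, and their form is not known in general. Return liability adds a difficulty, because a firm may prefer to be tried later. We proceed without solving the finite game. We derive restrictions that every equilibrium must satisfy and show that, with many firms, they determine who pays.

The first step concerns prices. If each firm's liability per return is below an explicit threshold, every equilibrium converges exponentially fast to one outcome. Ordinary firms charge a break-even price and the prominent firm earns a rent. Above the threshold, a firm can profit by cutting the break-even price, because a cheaper product is returned less often. We analyze both cases in \emph{broad markets}, where listings are numerous and each suits few shoppers. Above the threshold, profits vanish but prices remain dispersed. For uniform match values we solve this dispersed outcome, and consumer utility turns out not to depend on the inspection cost.

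Our main result, Proposition~\ref{prop:main}, identifies the payer in broad markets on both sides of the threshold. Let $t^*$ be the commission rate that the platform would choose if it were free to do so. When the actual rate is below $t^*$, the platform assigns costs to firms. This raises prices, and the platform earns a commission on the increase. When the rate is above $t^*$, it relieves firms entirely and pays some or all of the bill. It charges consumers exactly the return loss only at $t^*$. The result needs neither small losses nor a selection among equilibria.

The welfare conclusions differ sharply from those for duopoly. In broad markets, no policy with firm liability maximizes consumer surplus or total welfare. Consumers strictly prefer paying the whole loss to leaving any of it with firms. In the small-loss region where firm-paid free returns maximize consumer surplus in the leading duopoly comparison, many firms make the same policy minimize it, to leading order. Advertising still moves the platform toward consumer payment, but this move can now help consumers.

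\paragraph{Related literature.}
The instruments, the timing, and the comparison of revenue models are those of \citet{li2026}. The treatment of a return cost as a search cost appears there and in \citet{petrikaite2018}. In \citet{janssen2024} and \citet{jerath2025}, firms set their own return terms. \citet{wang2024} compare three payers of return freight, and \citet{bird2024} show that the effect of mandatory refunds on consumers depends on competition. The efficiency of a refund equal to salvage value is a familiar benchmark \citep{matthews2007}. We determine when, and in which direction, a platform departs from cost-based return charges.

Our description of consumer behavior uses the index rule of \citet{weitzman1979} and the effective values of \citet{kleinberg2016}, \citet{armstrong2017}, and \citet{choi2018}. Work on price-directed search has handled the pricing game by adding observable tastes \citep{choi2018,haan2018}, by using two or three match values \citep{ding2018,obradovits2023}, or by designing prominence to stabilize prices \citep{friedler2025}. \citet{sato2026} describe the structure of equilibrium price distributions as unresolved. We keep continuous match values and characterize limits of all equilibria. Price dispersion with zero profit is known to arise from fixed costs of advertising or bidding \citep{butters1977,lang1991,sharkey1993}. Here a firm incurs a cost only when a consumer chooses to try its product, and dispersion survives only above a threshold.

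\citet{teh2022} shows that a platform's fee instruments shape its non-price rules, and that proportional fees can lead it to favor high prices. Our classification applies this idea to returns. The main difficulty is to establish it when the return rule also changes the form of price competition.

Section~\ref{sec:model} presents the model and the pricing results. Section~\ref{sec:ads} studies the value of prominence. Section~\ref{sec:policy} determines who pays, Section~\ref{sec:welfare} evaluates welfare, and Section~\ref{sec:implications} discusses implications. Proofs are in the appendix.

\section{Model and equilibrium}\label{sec:model}

\subsection{Products, information, and participation}
There are $n+1$ identical firms, with $n\ge3$. Position 0 is prominent and positions $1,\dots,n$ are ordinary. Each product is suitable for a consumer with probability $\alpha\in(0,1)$. A suitable product has match value $v_i$ with distribution $F$. All draws are independent. The density $F'$ is positive and continuously differentiable on its support $[0,1]$. Write $\Fb=1-F$. Throughout, $F$ is \emph{regular}:
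\[
 J(v)=v-\Fb(v)/F'(v)\quad\text{satisfies}\quad J'>0.
\]
Every log-concave density has this property.

Inspection reveals suitability. A suitable product can then be ordered, and this trial reveals $v_i$. Inspecting an ordinary listing costs $\alpha\sigma$, so $\sigma$ is the expected cost of finding a suitable one. Inspecting the prominent listing costs $\alpha\sigma_0$, where $0\le\sigma_0<\sigma$. Consumers see all prices, may hold several products while searching, and keep at most one.

Let $U$ be the expected utility of shopping at given prices. A mass $H(U)$ of consumers participates, where $H$ is the distribution of a private cost of shopping. Consumer surplus is $CS=\int_0^UH$. We assume that $H$ is continuous and log-concave, with $H(0)=0$. On $(0,1]$ it is twice continuously differentiable, $H'>0$, and $H(U)$ is at least a positive multiple of some power of $U$. The main model of \citet{li2026} has one ordinary firm, $\sigma_0=0$, uniform $F$, and $H(U)=U$.

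\subsection{Return-cost allocation and the platform's objective}
A shipped product costs $c$, and a returned one recovers $\eta\in[0,c)$. The return loss is $\rho=c-\eta$. We assume $\rho+\sigma<\E v$. On each return the consumer bears $f$, the platform pays $b$, and the firm bears $r$, where
\[
 f\ge0,\qquad b\ge0,\qquad r=\rho-f-b\ge0.
\]
The platform takes a commission $t\in(0,1)$ on retained sales. Write $k=1-t$. A firm with price $p$ earns $kp-c$ on a retained sale and loses $r$ on a return.

The platform announces $(f,b)$ and sells position 0 in a second-price auction. The losers receive the ordinary positions by lottery. Firms then set nonnegative prices simultaneously, and consumers shop. If $\Pi_i$ is expected operating profit in position $i$, truthful bids yield $A=(\Pi_0-n^{-1}\sum_{i\ge1}\Pi_i)_+$. Let $C$ and $\mathcal R$ be expected commissions and returns. A commission-only platform, which assigns position 0 by lottery, earns $P^0=C-b\mathcal R$. An advertising platform earns $P^{\mathrm{ad}}=P^0+A$. Total welfare $W$ is the sum of all parties' payoffs.

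\subsection{Consumer choices and the value of a trial}
Let $L(y)=\E(v-y)_+$, and let $\zeta:[0,\E v]\to[0,1]$ be its inverse. Define
\[
 z=\zeta(f+\sigma),\qquad \hat z=\zeta(f+\sigma_0),\qquad
 a=\Fb(z),\qquad N=\frac{1-a}{a}.
\]
We write $z(d)$, $a(d)$, and $N(d)$ for these quantities when the consumer charge is $d$. The \emph{index} of an ordinary product is $x_i=z+f-p_i$, and that of the prominent product is $x_0=\hat z+f-p_0$. Every index is at most one. Put $Y_i=\min\{v_i+f-p_i,x_i\}$ if product $i$ is suitable and $Y_i=-\infty$ otherwise. Let $T=\max\{0,Y_0,\dots,Y_n\}$, and let $T_i$ be the same maximum without $Y_i$.

\begin{lemma}[Consumer choices]\label{lem:consumer}
The following rule is optimal. Inspect products in decreasing order of index and try each suitable one. Value a tried product at $v_i+f-p_i$ and no purchase at zero. Stop, and take the best option, once its value exceeds every remaining index. Under this rule, $U=\E[T\mid\text{prices}]$. Product $i$ is inspected if $T_i<x_i$ and not if $T_i>x_i$. If tried, it is kept when $v_i>p_i-f+T_i$ and returned otherwise, up to a null event.
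\end{lemma}

Consumers follow this rule. They resolve ties among indices, and between an index and zero, by a priority order that may be random and may depend on prices. A \emph{price equilibrium} is a Nash equilibrium, pure or mixed, under any such tie rule. One exists at every policy (Appendix~\ref{app:common}).

A firm's expected profit from a trial by a consumer with alternative $T$ is
\begin{equation}
 g(p,T)=(kp-c+r)\Fb(y)-r,\qquad y=p-f+T.\label{eq:g}
\end{equation}
Suppose for a moment that infinitely many firms charge the same price. A consumer then keeps the first product with value above $z$, after $N$ returns on average. The break-even price and the resulting utility are
\begin{equation}
 p^*=\frac{c+rN}{k},\qquad u=z+f-p^*.\label{eq:pstar}
\end{equation}
Substitution into~\eqref{eq:g} gives, for every $p$ and $T$,
\begin{equation}
 g(p,T)=\psi(y)+k(u-T)\Fb(y),\qquad
 \psi(y)=\Big[\frac ra+k(y-z)\Big]\Fb(y)-r.\label{eq:psi}
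\end{equation}
Thus $\psi(y)$ is the profit per trial of a firm that faces break-even rivals and induces the retention cutoff $y$. It satisfies $\psi(z)=0$ and $\psi'(z)=ka(1-\kappa)$, where
\begin{equation}
 \kappa=\frac{rF'(z)}{ka^2}.\label{eq:kappa}
\end{equation}
When $\kappa>1$, a small cut from the break-even price saves more in returns than it loses in margin. The number $\kappa$ is the ratio of $r/(ka)$ to $a/F'(z)$. The latter is the markup in the large-market model with hidden prices \citep{wolinsky1986,anderson1999}.

\subsection{Price equilibrium}
The first result holds at any fixed suitability.

\begin{proposition}[Convergence of all equilibria]\label{prop:single}
Fix $\alpha$ and a compact set of policies on which $\kappa<1$ and $u>0$. At each of these policies,
\[
 B(y)=\alpha H\big(u+\alpha[L(y)-L(\hat z)]\big)\psi(y)
\]
has a unique maximizer $y^*$ on $[z,\hat z]$, and $y^*>z$. As $n\to\infty$, ordinary firms' profits vanish and their transaction prices converge to $p^*$. The prominent price converges to $p^*+y^*-z$. Utility, revenues, and returns converge to
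\begin{equation}
\begin{aligned}
 U&=u+\alpha[L(y^*)-L(\hat z)],& C&=tH(U)\big[p^*+\alpha\Fb(y^*)(y^*-z)\big],\\
 A&=B(y^*),& \mathcal R&=H(U)\big[\alpha F(y^*)+(1-\alpha\Fb(y^*))N\big].
\end{aligned}\label{eq:limits}
\end{equation}
The expected errors fall exponentially in $n$, uniformly over these policies and over all price equilibria.
\end{proposition}

The firm that posts the highest price is reached only after all its rivals have failed to satisfy the consumer. Its profit is therefore exponentially small. That firm could instead price a little above $p^*$, so consumers must almost always have an alternative worth nearly $u$. When $\kappa<1$, offering such consumers appreciably more than $u$ loses money.

Cheap inspection makes $a$ small under free returns, and $\kappa$ can then exceed one. To cover all policies, we consider \emph{broad markets}: sequences with
\[
 \alpha\to0,\qquad \alpha n/\log(1/\alpha)\to\infty,
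\]
and the other primitives fixed. Take policies converging to $(f,b)$ and any price equilibria along such a sequence. A \emph{limit outcome} at $(f,b)$ is a subsequential limit of the equilibrium outcomes. It specifies utility $U$, sales $D$ and returns $R$ per participant, and the distributions of $T$ and of transaction prices. It is \emph{active} if $U>0$.

\begin{proposition}[One price or dispersed prices]\label{prop:broad}
If $u>0$, every limit outcome is active. At any policy, an active limit outcome gives firms zero total profit and has the following properties.
\begin{enumerate}
\item If $\kappa\le1$, all sales are at $p^*$, with $U=u$, $D=1$, and $R=N$.
\item If $\kappa>1$, the distribution of transaction prices has no atoms.
\item If $\kappa>1$ and $F$ is uniform, then
\begin{equation}
 U=u+a(\sqrt\kappa-1)^2=1+f-\frac{c-r}{k}-2\sqrt{\frac rk}.\label{eq:uniform}
\end{equation}
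If also $u\ge0$, prices fill the interval $[p^*-a(\kappa-\sqrt\kappa),\,p^*]$, and the distribution function of $X=(T-u)/a$ is proportional to $X^{\kappa-1}(\kappa-X)\exp(-X)$ on its support $[0,\kappa-\sqrt\kappa]$.
\end{enumerate}
\end{proposition}

In the dispersed outcome, firms with low prices break even through high retention, and firms with high prices break even through high margins. The last expression in~\eqref{eq:uniform} does not contain $\sigma$. With uniform values, once the threshold is crossed, further reductions in the inspection cost do nothing for consumers.

\section{The payer and the value of the first position}\label{sec:ads}

The prominent firm divides its inspection advantage with consumers. Write its cutoff as $y=\zeta(f+s)$, where $s\in[\sigma_0,\sigma]$. Consumers then gain $\alpha(s-\sigma_0)$, and the firm earns $\Psi(f,r;s)=\psi(\zeta(f+s))$ per trial. The advertising revenue in~\eqref{eq:limits} becomes
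\begin{equation}
 A=\alpha\max_{s\in[\sigma_0,\sigma]}H\big(u+\alpha(s-\sigma_0)\big)\Psi(f,r;s).\label{eq:A}
\end{equation}

\begin{proposition}[The payer and advertising revenue]\label{prop:ads}\leavevmode
\begin{enumerate}
\item In the limit of Proposition~\ref{prop:single}, $A_f>0$ and $A_b>0$. Relieving firms raises advertising revenue, whoever pays for the relief.
\item In the same limit, $\Psi_f>0$ at the maximizer in~\eqref{eq:A}, and
\[
 A_f-A_b=\alpha H(U)\Psi_f-\alpha H'(U)\Psi\,\frac{1-a-\kappa}{a}.
\]
\item In broad markets, $A/\alpha$ has a positive limit if $\kappa<1$ and $u>0$. Otherwise it tends to zero.
\end{enumerate}
\end{proposition}

Part (b) separates two effects of moving a given bill from the platform to consumers. The first raises the prominent firm's profit per trial, in line with the duopoly comparison of \citet{li2026}. The proof traces it to regularity: $\Psi_f$ is negative if $J'<0$ between the two cutoffs. The second effect works through participation and can oppose the first.

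Part (c) shows that heavy firm liability removes the value of prominence, even when that value is measured per suitable consumer. At any price, prominence adds trials by consumers who have good alternatives. When $\kappa\ge1$, these trials earn nothing or lose money.

\section{The optimal allocation of return costs}\label{sec:policy}

\subsection{The effective charge for a return}
Firms that break even recover their liability through prices, and they pay commission on what they recover. In total, consumers pay $c/k$ per retained product and
\begin{equation}
 e=f+\frac rk\label{eq:e}
\end{equation}
per return. We call $e$ the \emph{effective charge}. In an active limit outcome the platform earns $H(U)\tau$, where
\begin{equation}
 \tau=\frac{tc}{k}D+(e-\rho)R.\label{eq:tau}
\end{equation}
This holds under both revenue models, because a single prominent listing makes a vanishing share of sales in a broad market. Sections~\ref{sec:instruments} and~\ref{sec:adwelfare} return to the effect of advertising.

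The highest attainable surplus per participant is $V^*=z(\rho)-\eta$. We call the market \emph{viable} if $V^*>tc/k$, which means that $u>0$ under full consumer payment. An integrated seller of all the products would offer the utility $U^m$ that maximizes $H(U)(V^*-U)$. This maximizer is unique and lies in $(0,V^*)$. Define $t^*$ by
\begin{equation}
 \frac{t^*c}{1-t^*}=V^*-U^m.\label{eq:tstar}
\end{equation}
For $H(U)=U$, this gives $t^*=V^*/(V^*+2c)$.

\subsection{When does each party pay?}
In each market of a broad sequence, select any price equilibrium at every policy. Choose policies whose revenue is within $o(1)$ of the supremum. We call any limit point of these policies \emph{optimal}.

\begin{proposition}[The commission determines the payer]\label{prop:main}
Suppose the match density is log-concave and the market is viable. For either revenue model and any selection of equilibria, every optimal policy satisfies the following.
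\begin{enumerate}
\item If $t<t^*$, firms pay some or all of the loss, and consumers bear more than the whole loss: $r>0$ and $e>\rho$.
\item If $t=t^*$, consumers pay exactly the loss: $(f,b)=(\rho,0)$.
\item If $t>t^*$, the platform pays some or all of the loss and firms pay nothing: $b>0$, $r=0$, and $e<\rho$.
\item Suppose that $\kappa\le1$ at $(0,0)$, as holds whenever $\rho\le k\sigma$. Then $b=0$ in case \textnormal{(a)}. If also $u>0$ and $p^*H'(u)/H(u)\le1$ at $(0,0)$, the only optimal policy is firm-paid free returns.
\end{enumerate}
\end{proposition}

Full consumer payment makes search efficient. A small departure from it has a second-order effect on surplus and a first-order effect on the platform's share. A platform whose commission is too low raises its share by moving costs to firms. A platform whose commission is too high lowers its share, and attracts more shoppers, by paying for returns. By part (d), the first motive leads all the way to free returns when participation is price inelastic.

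This local argument leaves open whether a distant policy with dispersed prices does better. Dispersion discourages further trials, so a platform that subsidizes returns might use firm liability to limit their number. The proof rules this out. When $e\le\rho$, no active firm retains a larger fraction of its orders than it would if consumers paid $e$ directly. The direct charge therefore raises utility without raising the subsidy per sale.

\subsection{Other instruments and the size of the shares}\label{sec:instruments}
The platform distorts its return policy because it lacks a better way to adjust its share. Either of two instruments can remove the distortion.

\begin{corollary}[Flexible commissions and per-click advertising]\label{cor:instruments}
Under the assumptions of Proposition~\ref{prop:main}, full consumer payment is the only optimal return policy in each of the following cases.
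\begin{enumerate}
\item The platform also chooses $t$ from a compact subset of $(0,1)$ containing $t^*$.
\item The commission is fixed at $t<t^*$, the platform also chooses a charge $\alpha w$ that firms pay per inspection, with $w\in[0,1]$, and
\[
 \frac{c}{1-t^*}-\frac{c}{1-t}\le\frac{a(\rho)}{F'(z(\rho))}.
\]
\end{enumerate}
\end{corollary}

On the small-loss path of \citet{li2026}, the shares have a closed form at any fixed suitability.

\begin{corollary}[Shares at small losses]\label{cor:small}
Let $F$ be uniform, $\sigma_0=0$, $\sigma=\xi\rho$, and $c=\eta+\rho$, with $\xi>1/(2k)$ and $0<\eta<k$. Put $\bar p=\eta/k$ and
\[
 \mathcal E=\frac{\bar pH'(1-\bar p)}{H(1-\bar p)},\qquad
 \lambda=\min\Big\{\frac{(\mathcal E-1)_+}{k\mathcal E},\frac1{t\mathcal E}\Big\}.
\]
Fix $\alpha$, evaluate policies by~\eqref{eq:limits}, and let $\rho\to0$. Under either revenue model, the revenue-maximizing consumer share satisfies
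\[
 \frac f\rho\to\Big(\frac{(1+\xi)\lambda}{2-\lambda}-\xi\Big)_+.
\]
In the limit, firms pay the remaining share if $t\mathcal E<1$, and the platform pays it if $t\mathcal E>1$. Policies that minimize consumer surplus satisfy $(f,b)/\rho\to(0,0)$.
\end{corollary}

The parameters in Proposition 5(a) of \citet{li2026} satisfy these assumptions, with $\mathcal E\le1/9$. With two firms, firm-paid free returns maximize consumer surplus there, and the advertising platform chooses full consumer payment. With many firms, both platforms choose firm-paid free returns in the small-loss limit, and this is the worst policy for consumers.

\section{Welfare and the size of policy effects}\label{sec:welfare}

\subsection{Should firms pay for returns?}

\begin{proposition}[Firm liability is never best]\label{prop:welfare}
Under the assumptions of Proposition~\ref{prop:main}, take any limit outcome at a policy with $r>0$.
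\begin{enumerate}
\item If $e\ge\rho$, as holds whenever $b=0$, full consumer payment gives strictly higher consumer surplus and total welfare.
\item If $e<\rho$, the policy $(e,\rho-e)$ gives strictly higher consumer surplus, and some policy with $r=0$ gives strictly higher total welfare.
\end{enumerate}
\end{proposition}

Under firm liability, consumers pay $e$ per return on average but face only $f$ when deciding whether to try another product. They therefore make trials that are not worth what they collectively pay for them. Table~\ref{tab:size} shows that the loss can be large. Its last two rows also show that, under firm-paid free returns, a sixfold fall in the inspection cost leaves utility almost unchanged.

\begin{table}[htbp]
\centering
\caption{Firm-paid free returns relative to full consumer payment}\label{tab:size}
\small
\begin{tabular}{ccccc}
\toprule
$\sigma$ & $\kappa$ at $(0,0)$ & $U$ at $(0,0)$ & $U$ at $(\rho,0)$ & Change in $CS$\\
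\midrule
$0.120$ & $0.23$ & $0.174$ & $0.189$ & $-15\%$\\
$0.030$ & $0.93$ & $0.306$ & $0.372$ & $-32\%$\\
$0.005$ & $5.56$ & $0.306$ & $0.441$ & $-52\%$\\
\bottomrule
\end{tabular}
\par\smallskip
\begin{minipage}{.9\linewidth}\footnotesize
Broad market with uniform $F$, $H(U)=U$, $c=0.25$, $\rho=0.05$, and $t=0.1$. Entries evaluate~\eqref{eq:pstar} and~\eqref{eq:uniform}. In every case $u>0$.
\end{minipage}
\end{table}

\subsection{Does advertising harm consumers?}\label{sec:adwelfare}
To compare the two revenue models, we hold suitability fixed, so that the prominent position has positive value.

\begin{proposition}[Advertising corrects the allocation]\label{prop:adwelfare}
Add to the assumptions of Proposition~\ref{prop:main} that $t<t^*$, and that $\kappa<1$ and $u>0$ at $(0,0)$. Evaluate policies by~\eqref{eq:limits}. For every sufficiently small $\alpha>0$:
\begin{enumerate}
\item Firm-paid free returns uniquely minimize consumer surplus.
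\item Both platforms choose $b=0$. Every revenue-maximizing consumer charge with advertising is at least as high as every such charge without it.
\item Whenever advertising changes the chosen policy, it strictly raises consumer surplus and total welfare.
\end{enumerate}
\end{proposition}

A commission-only platform values firm liability because it raises prices. An advertising platform also counts the fall in bids that this liability causes. Advertising thus offsets part of the distortion created by the commission.

\section{Managerial implications}\label{sec:implications}

\paragraph{Review the commission before the return rule.}
In a broad market, a platform that gains from free returns in a category would gain more by changing that category's commission and charging returns at cost. A regulator who caps commissions below $t^*$ should expect the platform to move return costs to firms.

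\paragraph{Report the effective charge.}
A posted return charge of zero says little about what consumers pay. In a competitive category, each dollar of liability assigned to firms costs consumers $1/(1-t)$ dollars, before counting the additional returns it induces.

\paragraph{Coordinate search design with the return rule.}
Better filters lower $\sigma$ and, when firms bear some of the loss, raise $\kappa$. They can push a category past the threshold at which prices disperse and bids for prominence collapse.

\section{Conclusion}

In broad markets, the comparison between the actual commission and the platform's preferred commission determines who pays for returns. This conclusion holds at large return losses and at small inspection costs, whether or not competition produces a single price. Firm liability serves the platform as a way to raise prices, and it is never the best policy for consumers.

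Our results concern many identical firms. They do not locate the number of firms at which the duopoly conclusions reverse. We have solved the dispersed outcome only for uniform values. When $t<t^*$ and dispersed outcomes are feasible, we show that the platform earns a positive net amount on each return, but we do not exclude a positive reimbursement.

\clearpage
\appendix
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section*{Appendix}
\begin{center}\small
\begin{tabular}{ll}
\toprule
Result & Proof\\
\midrule
Lemma~\ref{lem:consumer}; existence; a bound for all equilibria & Appendix~\ref{app:common}\\
Proposition~\ref{prop:single}: convergence & Appendix~\ref{app:single}\\
Proposition~\ref{prop:broad}: broad markets & Appendix~\ref{app:broad}\\
Proposition~\ref{prop:ads}: advertising revenue & Appendix~\ref{app:ads}\\
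Proposition~\ref{prop:main}; Corollaries~\ref{cor:instruments} and~\ref{cor:small}: the payer & Appendix~\ref{app:policy}\\
Propositions~\ref{prop:welfare} and~\ref{prop:adwelfare}: welfare & Appendix~\ref{app:welfare}\\
\bottomrule
\end{tabular}
\end{center}

\section{Consumer choices and common calculations}\label{app:common}

\subsection{Proof of Lemma~\ref{lem:consumer} and existence}
We use the argument of \citet{kleinberg2016}. Let $(z_i,\sigma_i)$ equal $(z,\sigma)$ for an ordinary product and $(\hat z,\sigma_0)$ for the prominent one. For any strategy, let $\chi_i^I$, $\chi_i^T$, and $\chi_i^K$ indicate inspection, trial, and retention. Expected utility is
\[
 \sum_i\E\big[\chi_i^K(v_i+f-p_i)-f\chi_i^T-\alpha\sigma_i\chi_i^I\big].
\]
Inspection is decided before suitability is known, so $\alpha\E\chi_i^I\ge\E\chi_i^T$. Trial is decided before $v_i$ is known, so
\[
 (f+\sigma_i)\E\chi_i^T=\E[\chi_i^T(v_i-z_i)_+]\ge\E[\chi_i^K(v_i-z_i)_+].
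\]
Utility is therefore at most $\E\sum_i\chi_i^KY_i\le\E T$. The stated rule tries every suitable product it inspects, keeps any tried product with $v_i>z_i$, and ends with an option that attains $T$. It makes each inequality an equality.

Search stops before reaching $i$ if $T_i>x_i$, and it reaches $i$ if $T_i<x_i$. Suppose $i$ is tried, so that $T_i\le x_i$. If $v_i+f-p_i>x_i$, it is kept. Otherwise $Y_i=v_i+f-p_i$, and it is kept when this value exceeds $T_i$.\hfill$\square$

\medskip
\citet{simon1990} prove the following. If strategy spaces are compact and metric, and the payoff correspondence is bounded and upper hemicontinuous with nonempty, compact, convex values, then some measurable selection from it has a mixed equilibrium. Prices above one attract no trials, so we may restrict prices to $[0,2]$. For a fixed order of the products and the option to stop, profits are continuous on the closed set of prices consistent with that order. The convex hull of profits over consistent orders satisfies the hypotheses, and a selection from it is a tie rule. Hence a price equilibrium exists. In any equilibrium $\Pi_i\ge0$.

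\subsection{Common calculations}
For an ordinary firm with index $x$, write its profit per trial as
\[
 g_x(T)=m(x)\Fb(z-x+T)-r,\qquad m(x)=r/a+k(u-x).
\]
Then $g_x(x)=ka(u-x)$, and $g_x(T)\ge ka(u-x)$ whenever $T\le x\le u$. Profit on any trial is at most one. Differentiation gives $\zeta'=-1/\Fb(\zeta)$ and $(\Fb^2/F')'=-\Fb J'$. Hence $F'(z)/a^2$ falls with $f$, and $\kappa$ is largest at $(0,0)$. As a function of $(f,b)$, the utility $u$ satisfies
\begin{equation}
 u_f=\frac{tN}{k}+\frac\kappa a>0,\qquad u_b=\frac Nk>0.\label{eq:uder}
\end{equation}
With $\theta=z-r/(ka)$, we have on $[0,1]$
\begin{equation}
 \psi'(y)=kF'(y)[\theta-J(y)],\qquad \theta-J(z)=(1-\kappa)\frac{a}{F'(z)},\label{eq:psider}
\end{equation}
and $\psi'=k$ for $y<0$. Thus $\psi<0$ below $z$ if $\kappa\le1$, and $\psi<0$ above $z$ if $\kappa\ge1$. If the density is log-concave, $\Fb/F'$ is decreasing, so
\begin{equation}
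 L(y)=\int_y^1\frac{\Fb}{F'}\,dF\le\frac{\Fb(y)^2}{F'(y)}.\label{eq:ifr}
\end{equation}
In that case $\kappa\le\rho/(k\sigma)$.

\subsection{A bound for all equilibria}
\begin{lemma}\label{lem:poor}
Let $\delta=(1-\alpha a)^{n-2}$. In every price equilibrium, some ordinary firm earns at most $\alpha\delta$. Moreover, for $0<x<u$,
\begin{equation}
 \Pr(T<x)\le\frac{\delta}{ka(u-x)H(\alpha ax)}.\label{eq:tail}
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, we may suppose that every ordinary firm earns positive profit. The lowest point $\ell$ of their index supports is then nonnegative. Since $H(0)=0$, some firm $h$ has a positive index with positive probability. Each ordinary firm has $Y_j=x_j$ with probability $\alpha a$.

Suppose first that $\ell\ge u$ and that an ordinary firm $i$ has an atom at $\ell$. A consumer with $T_i=\ell$ is worth $g_\ell(\ell)\le0$. Hence $\Pi_i\le\alpha\Pr(T_i<\ell)\le\alpha\delta$.

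In the remaining cases, at most two ordinary firms have an atom at $\ell$. Otherwise $\ell<u$, and two of them, $i$ and $j$, differ from $h$. With positive probability $x_i=x_j=\ell$ and $x_h>0$, and then $H(U)>0$. Label the firms so that $j$ has priority on a part of this event with positive probability. If $Y_j=\ell$ and all products other than $i$ and $j$ are unsuitable, then $T_i=\ell$ and $i$ is not inspected. Since $g_\ell(\ell)>0$, an arbitrarily small price cut gives $i$ a discrete gain, a contradiction.

Choose an ordinary firm $i$ with an atom at $\ell$ if there is one, and otherwise with $\ell$ in its support. It has best responses at or arbitrarily near $\ell$, so $\Pi_i\le\alpha\Pr(T_i\le\ell)$. At least $n-2$ other ordinary firms have indices above $\ell$ almost surely. This gives $\Pi_i\le\alpha\delta$.

If this firm deviates to an index $x\in(0,u)$, then $U\ge\alpha ax$. It earns at least $\alpha H(\alpha ax)ka(u-x)\Pr(T_i<x)$. Since $T\ge T_i$, inequality~\eqref{eq:tail} follows.
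\end{proof}

\section{Proof of Proposition~\ref{prop:single}}\label{app:single}
The letter $K$ denotes positive constants that do not depend on $n$, the equilibrium, or the policy in the compact set. Put $\epsilon=n^2\delta$.

\paragraph{Step 1: Alternatives are rarely below $u$.}
Each product is unsuitable with probability $1-\alpha$, so $\Pr(T_i<x)\le\Pr(T<x)/(1-\alpha)$. Apply~\eqref{eq:tail} for $x\ge u/2$ and use monotonicity below $u/2$. This gives $\Pr(T_i<x)\le\min\{1,K\delta/(u-x)\}$ for $x<u$. Integration yields
\begin{equation}
 \E(u-T_i)_+\le Kn\delta,\qquad i=0,\dots,n.\label{eq:below}
\end{equation}
By Markov's inequality, $\Pr(U<u/2)\le Kn\delta$ as well.

\paragraph{Step 2: Ordinary trials occur near the break-even price.}
By~\eqref{eq:psider}, $\psi(y)\le-(z-y)/K$ for $y\le z$. For $T\le x$, identity~\eqref{eq:psi} then gives
\[
 g_x(T)\le2k(u-T)_+-(x-T)/K-ka|T-u|.
\]
Multiply by $H(U)$, sum over ordinary trials, and use $\Pi_i\ge0$ and~\eqref{eq:below}. Total ordinary profit is at most $K\epsilon$, and
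\begin{equation}
 \sum_{i\ge1}\E\big[H(U)\one\{i\text{ is tried}\}(|x_i-u|+|T_i-u|)\big]\le K\epsilon.\label{eq:near}
\end{equation}
If the prominent product is unsuitable and $T_0>u$, an ordinary product with $x_i\ge T_0$ is tried. The left side of~\eqref{eq:near} is therefore at least $(1-\alpha)H(u/2)\E[(T_0-u)_+\one\{U\ge u/2\}]$. Together with Step 1, this gives $\E|T_0-u|\le K\epsilon$.

\paragraph{Step 3: The function $B$ has a unique, well-separated maximum.}
Since $J(z)<\theta\le z<J(1)$, there is a unique $y^m\in(z,1)$ with $J(y^m)=\theta$. Put $U(y)=u+\alpha[L(y)-L(\hat z)]$. Then $B'=\alpha kH(U(y))\Fb(y)\beta(y)$, where
\begin{equation}
 \beta(y)=\frac{\theta-J(y)}{y-J(y)}-\frac{\alpha\psi(y)H'(U(y))}{kH(U(y))}.\label{eq:beta}
\end{equation}
On $[z,\min\{y^m,\hat z\}]$, the first fraction has derivative
\[
 -\frac{J'(y)(y-\theta)+\theta-J(y)}{(y-J(y))^2}\le-\frac{\min\{1,J'(y)\}}{y-J(y)}\le-\frac1K.
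\]
The second fraction is nondecreasing there, because $\psi$ is nonnegative and increasing, $U(y)$ is decreasing, and $H$ is log-concave. Also $\beta(z)>0$. Above $y^m$, we have $B'\le-(y-y^m)/K$ while $\psi>0$. Wherever $\psi\le0$, we have $B\le0$. It follows that the maximizer $y^*$ is the zero of $\beta$ in this interval if there is one, and $\hat z$ otherwise. Moreover, $B(y^*)\ge1/K$ and
\begin{equation}
 B(y^*)-B(y)\ge(y-y^*)^2/K\qquad\text{for }u-f\le y\le\hat z.\label{eq:growth}
\end{equation}

\paragraph{Step 4: The prominent firm.}
For a price $p_0\le1$, put $y=p_0-f+u$, so that $x_0-u=\hat z-y$. Extend $U(y)$ and $B(y)$ by setting $U(y)=u$ above $\hat z$. Then $U(y)=\E\max\{u,Y_0\}$. Let $\vartheta$ be the probability that the prominent listing is inspected. The function $g$ is Lipschitz, and $H$ is bounded and Lipschitz away from zero. By Step 2, the firm's profit is $\vartheta B(y)+O(\epsilon)$. Markov's inequality gives $\vartheta\ge1-K\sqrt\epsilon$ if $y\le\hat z-\sqrt\epsilon$, and $\vartheta\le K\sqrt\epsilon$ if $y\ge\hat z+\sqrt\epsilon$.

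The choice $y=y^*-\sqrt\epsilon$ earns at least $B(y^*)-K\sqrt\epsilon$. For large $n$, every best response therefore has $y<\hat z+\sqrt\epsilon$, and so $B(y)\le B(y^*)+K\sqrt\epsilon$. It must then have $\vartheta\ge1-K\sqrt\epsilon$ and $B(y)\ge B(y^*)-K\sqrt\epsilon$. By~\eqref{eq:growth}, $|y-y^*|\le K\epsilon^{1/4}$.

This gives the limits of $U$, $A$, and the prominent firm's price, sales, and returns. A participant buys whenever $T>0$, so ordinary sales per participant tend to $1-\alpha\Fb(y^*)$. By~\eqref{eq:near}, replacing ordinary prices by $p^*$ and ordinary returns by $N$ times ordinary sales changes the totals by $O(\epsilon)$. This proves~\eqref{eq:limits}, with errors $O(\epsilon^{1/4})$.\hfill$\square$

\section{Broad markets: proof of Proposition~\ref{prop:broad}}\label{app:broad}

\subsection{The structure of a limit outcome}
Index the markets by $j$. Let $Q_j$ be the law of $T$. Define two measures:
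\[
 \Lambda_j=\alpha\sum_{i\ge1}\operatorname{law}(x_i),\qquad
 M_j(\cdot)=\sum_{i\ge1}\Pr\big(i\text{ is tried},\ (x_i,T_i)\in\cdot\big).
\]
The measure $M_j$ is supported on $\{0\le T\le x\le1\}$. An ordinary trial becomes a sale with conditional probability at least $a$. Hence, at any prices, the expected number of such trials is at most $1/a$. Pass to a subsequence on which $Q_j\to Q$ and $M_j\to M$ weakly. Write $Q(w)=Q([0,w])$ and $\underline x=\min\operatorname{supp}Q$. The right side of~\eqref{eq:tail} tends to zero in a broad sequence, so $\underline x\ge u$. In particular, the outcome is active if $u>0$.

Utility becomes deterministic. Let $U_{-i}=\E[T_i\mid\text{prices}]$, which does not depend on $p_i$. We have $0\le U-U_{-i}\le\alpha$, and $\sum_i(U-U_{-i})\le1$ because $\sum_i(T-T_i)\le T$. Prices are independent, so the Efron--Stein inequality \citep[Theorem 3.1]{boucheron2013} gives
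\[
 \operatorname{Var}U\le\sum_i\E(U-U_{-i})^2\le\alpha.
\]
Thus utility converges in probability to the constant $U=\int T\,dQ$. It does so after any unilateral deviation too, since a deviation changes utility by at most $\alpha$. The prominent firm's trials vanish. With $y=z-x+T$, it follows that $D=\int\Fb(y)\,dM$ and $R=\int F(y)\,dM$, and that firms' total profit is $H(U)\int g_x(T)\,dM$. Define
\[
 G(x)=\int_{[0,x)}g_x(T)\,dQ(T).
\]

\begin{lemma}\label{lem:structure}
In an active limit outcome, $\underline x=u_+$. There are a number $\mu\ge0$ and an atomless measure $\Lambda$ on $(u_+,1]$, finite away from $u_+$, with the following properties.
\begin{enumerate}
\item $M$ is the sum of a mass $\mu$ at $(u,u)$ and the measure $\one\{T<x\}\Lambda(dx)Q(dT)$.
\item $G\le0$ on $(0,z+f]$, and $G=0$ on the support of $\Lambda$.
\item For $w>u_+$, $-\log Q(w)=\int_{x>w}\Fb(z-x+w)\,\Lambda(dx)$.
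\item If $\kappa\le1$, then $\Lambda=0$, $Q$ is a point mass at $u>0$, and $\mu=1/a$. If $\kappa>1$, then $\Lambda\ne0$, $\mu=0$, and $Q$ has no atom at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: No price is profitable.} Let $x\in(0,z+f)$ be a continuity point of $Q$. The law of $T_i$ is within $\alpha$ of $Q_j$ in total variation. If the firm in Lemma~\ref{lem:poor} deviates to $x$, its profit divided by $\alpha$ therefore tends to $H(U)G(x)$. Since $\delta\to0$, we get $G(x)\le0$. Left continuity extends this to $(0,z+f]$.

\emph{Step 2: Trials away from the diagonal.} We have $Q_j(w)\le\exp(-a\Lambda_j((w,1]))$. Hence $\Lambda_j$ is bounded on $(w,1]$ for each $w>\underline x$. Pass to a vague limit $\Lambda$ on $(\underline x,1]$. The variables $x_i$ and $T_i$ are independent, and a suitable product is tried when $T_i<x_i$. Thus $M=\Lambda\otimes Q$ on $\{x>\underline x,\ T<x\}$.

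For $0<w<\underline x$, the probability that no $Y_i$ reaches $w$ tends to zero. Each does so with probability at most $\alpha$, so the expected number that do diverges. By Chebyshev's inequality, the probability that at most one does tends to zero. A sale by a firm with $T_i<w$ implies that event, so $aM_j(T<w)\to0$. Hence $M$ is supported on $\{T\ge\underline x\}$, and its remaining mass lies on the diagonal $\{T=x\ge\underline x\}$.

\emph{Step 3: Zero profit.} Total profit is nonnegative, so
\[
 0\le\int g_x(T)\,dM=\int G\,d\Lambda+\int_{T=x}ka(u-x)\,dM.
\]
Both terms are nonpositive, by Step 1 and $\underline x\ge u$. Hence $G=0$ almost everywhere with respect to $\Lambda$, and the only possible diagonal mass is at $(u,u)$.

\emph{Step 4: $\Lambda$ has no atoms.} Suppose $\Lambda\{x\}>0$, and take a small $\varepsilon>0$. Let $q_i\le\alpha$ be the probability that $Y_i=x_i\in(x-\varepsilon,x+\varepsilon)$. The probability that two ordinary firms meet this condition, while all other firms have $Y\le x-\varepsilon$, is at least $Q_j(x-\varepsilon)\sum_{i<l}q_iq_l$. On that event, a trial occurs with both coordinates within $\varepsilon$ of $x$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives
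\[
 M\{(x,x)\}\ge Q(x-)(a\Lambda\{x\})^2/2>0.
\]
This contradicts Step 3, since $x>u$.

Now $Q_j(w)=\prod_i(1-\Pr(Y_i>w))$. Each probability is at most $\alpha$, and their sum over ordinary firms is $\int_{x>w}\Fb(z-x+w)\,d\Lambda_j$. This proves the formula in (c) for $w>\underline x$. It shows that $Q$ and $G$ are continuous there, so $G=0$ on the support of $\Lambda$.

\emph{Step 5: $\underline x=u_+$.} Suppose $\underline x>u_+$. Then $g_x(T)<0$ when both arguments are near $\underline x$. For some $\varepsilon>0$, it follows that $G<0$ and $\Lambda=0$ on $(\underline x,\underline x+2\varepsilon)$. Hence $M(x\le\underline x+\varepsilon)=0$. Also $\Lambda$ is finite, so Step 4 gives $Q\{\underline x\}>0$.

For small $\varepsilon'<\varepsilon$, a sale with $Y_i$ within $\varepsilon'$ of $\underline x$ therefore occurs with limiting probability at least $Q\{\underline x\}$. Ordinary firms with indices above $\underline x+\varepsilon$ produce such values with total probability $O(\varepsilon')$, and the prominent firm does so with probability at most $\alpha$. Thus $M(x\le\underline x+\varepsilon)\ge Q\{\underline x\}$, a contradiction.

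\emph{Step 6: The two cases.} Let $\kappa\le1$. For $u\le T<x$, we have $y<z$, so~\eqref{eq:psi} gives $g_x(T)<0$. Hence $G<0$ above $u_+$ and $\Lambda=0$. By (c), $Q$ is a point mass at $u_+$, which is positive because the outcome is active. Every participant buys, so $\mu a=1$.

Let $\kappa>1$. If $u<0$, then $\mu=Q\{u\}=0$ trivially. If $u\ge0$, then
\[
 G(u+\varepsilon)=Q\{u\}\psi(z-\varepsilon)+O(\varepsilon)Q((u,u+\varepsilon))
 =Q\{u\}ka(\kappa-1)\varepsilon+o(\varepsilon).
\]
Step 1 forces $Q\{u\}=0$. A sale at an index below $u+\varepsilon$ requires $T\le u+\varepsilon$, so $a\mu\le Q\{u\}=0$. Finally, $D\ge1-Q(0)>0$ implies $\Lambda\ne0$.
\end{proof}

The lemma proves zero total profit and parts (a) and (b) of Proposition~\ref{prop:broad}. We record two further consequences for $\kappa>1$. First, the cutoff $y$ has no atoms under $M$. Second, at any $x$ in the support of $\Lambda$, the equality $G(x)=0$ gives $m(x)\ge r>0$. The price is then at least $c/k>f$, so $y\in(0,z)$ for all $T\in[0,x)$.

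\subsection{Uniform match values}
Let $F$ be uniform and $\kappa>1$. Put $X=(x-u)/a$, so that $m(x)=ka(\kappa-X)$. Let $\bar x$ be the largest point in the support of $\Lambda$. Then $Q(\bar x)=1$. For $0\le T\le x$, with $x$ below or near $\bar x$, we have $\Fb(y)=a+x-T$. For $x$ near $\bar x$,
\[
 0\ge G(x)\ge m(x)(a+x-U)-r,
\]
because each $T\ge x$ contributes at most $m(x)a-r<0$ to the last expression. Equality holds throughout at $\bar x$. The quadratic on the right therefore has value and derivative zero there. This gives $a+\bar x-U=a\sqrt\kappa$ and $m(\bar x)=ka\sqrt\kappa$. Hence $\bar x=u+a(\kappa-\sqrt\kappa)$, and~\eqref{eq:uniform} follows.

Now let $u\ge0$ and $I(x)=\int_0^xQ$. On $(u,\bar x]$, we have $G=m(aQ+I)-rQ$. Lemma~\ref{lem:structure}(b) becomes
\begin{equation}
 \frac{I}{Q}\le\frac{aX}{\kappa-X},\label{eq:ratio}
\end{equation}
with equality on the support of $\Lambda$. This support has infimum $u$, since otherwise Lemma~\ref{lem:structure}(c) would give an atom of $Q$ at $u$.

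Suppose the support has a gap. On the gap, $\log Q$ is affine with some slope $l>0$, so $(I/Q)'=1-lI/Q$. Solutions of this equation are monotone. Equality in~\eqref{eq:ratio} at both ends shows that this solution increases, and it is then strictly concave. The right side of~\eqref{eq:ratio} is convex, so the inequality fails inside the gap. Thus there is no gap, and $I'/I=(\kappa-X)/(aX)$ on $(u,\bar x]$. It follows that $I$ is proportional to $X^\kappa\exp(-X)$. Differentiation gives the stated form of $Q$.\hfill$\square$

\section{Proof of Proposition~\ref{prop:ads}}\label{app:ads}
Let $q(w)=\Fb(\zeta(w))$. Since $\zeta'=-1/q$,
\[
 \Psi(f,r;s)=k\int_s^\sigma\frac{q(f+s)}{q(f+w)}\,dw
 -r\Big[1-\frac{q(f+s)}{q(f+\sigma)}\Big].
\]
The derivative of $\log q$ is $F'/\Fb^2$ evaluated at $\zeta(w)$. It is positive, and regularity makes it strictly decreasing in $w$. For $s<\sigma$, both ratios are therefore below one and have positive derivatives in $f$. Hence $\Psi_f>0$ and $\Psi_r<0$. If instead $J'<0$ between the cutoffs, the same calculation gives $\Psi_f<0$.

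The maximizer in~\eqref{eq:A} is unique, with $s<\sigma$ and $f+s=L(y^*)>0$. The objective is continuously differentiable near it, and the choice set does not depend on the policy. The envelope theorem gives
\[
 A_f=\alpha H'\Psi u_f+\alpha H(\Psi_f-\Psi_r),\qquad
 A_b=\alpha H'\Psi u_b-\alpha H\Psi_r.
\]
Parts (a) and (b) follow from~\eqref{eq:uder}.

For (c), average ordinary profit is at most $1/n=o(\alpha)$, so it suffices to study $\Pi_0/\alpha$. This ratio tends to zero in an inactive outcome. If $\kappa<1$, the outcome is active exactly when $u>0$. Then $T_0\to u$ in probability, and $\Pi_0/\alpha\to H(u)\max_{[z,\hat z]}\psi>0$.

Let $\kappa\ge1$ in an active outcome. Take prominent prices converging to $p$, and put $x=z+f-p$. Since $\hat z>z$, all consumers with $T_0<x$ eventually inspect the prominent listing. Profit per suitable consumer is thus bounded, up to $o(1)$, by the function equal to $g(p,T)$ for $T<x$ and to $g(p,T)_+$ for $T\ge x$. This function is upper semicontinuous. For $T\ge\max\{x,u\}$ we have $y\ge z$, so $g(p,T)\le0$ by~\eqref{eq:psi} and~\eqref{eq:psider}. The upper limit of profit divided by $\alpha$ is therefore at most $H(U)G(x)\le0$.\hfill$\square$

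\section{The optimal allocation}\label{app:policy}

\subsection{Accounting and a bound on retention}
For $d\in[0,\rho]$, the policy $(d,\rho-d)$ has $\kappa=0$. Its utility, revenue per participant, and surplus per participant are
\[
 \bar u(d)=z(d)+d-\frac ck,\qquad
 \bar\tau(d)=\frac{tc}k-(\rho-d)N(d),\qquad V(d)=\bar u(d)+\bar\tau(d).
\]
Its revenue is $\bar P(d)=H(\bar u(d))\bar\tau(d)$. Differentiation gives
\begin{equation}
 \bar u'(d)=-N(d)<0,\qquad V'(d)=\frac{(\rho-d)F'(z(d))}{a(d)^3}.\label{eq:Vder}
\end{equation}
Also $V(\rho)=V^*$ and $\bar u(\rho)=V^*-tc/k>0$, so $\bar P(\rho)>0$. By Proposition~\ref{prop:broad}, any policy with $\kappa\le1$ and $u>0$ has the unique limit revenue
\begin{equation}
 P(f,b)=H(u)(tp^*-bN)=H(u)[V(f)-u].\label{eq:P}
\end{equation}

Now take any active limit outcome. Zero profit means that consumers spend $(cD+rR)/k$ on retained products. This proves~\eqref{eq:tau} and gives
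\[
 U=\int\big(\E[v\one\{v>y\}]-\sigma\big)\,dM-\frac ckD-eR.
\]
Define $\Delta(d)=\int\big(L(z(d))-\E[(v-z(d))\one\{v>y\}]\big)\,dM$. The integrand is nonnegative and vanishes only at $y=z(d)$. Using $L(z(d))=d+\sigma$, we obtain, for every $d\in[0,\rho]$,
\begin{equation}
 U=\bar u(d)D-(e-d)R-\Delta(d),\qquad U+\tau=V^*D-\Delta(\rho).\label{eq:account}
\end{equation}
By Lemma~\ref{lem:structure}, the cutoff $y$ either equals $z(f)$ or has no atoms. Hence $\Delta(d)>0$ whenever $d\ne f$.

\begin{lemma}[Firm liability does not economize on returns]\label{lem:retention}
Suppose the density is log-concave. In an active limit outcome with $e\le\rho$, we have $R\ge N(e)D$, and therefore $\tau\le\bar\tau(e)D$.
\end{lemma}

\begin{proof}
If $\kappa\le1$, then $R=N(f)D\ge N(e)D$. Let $\kappa>1$, and fix $x$ in the support of $\Lambda$. Let $\E_x$ denote expectation under $Q$ conditional on $T<x$. The retention rate at $x$ is $\phi=\E_x\Fb(y)=r/m(x)\in(0,1)$. It suffices to prove $\phi\le a(e)$.

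Raise the price by $\varepsilon<x-u_+$. The consumers with $x-\varepsilon\le T<x$ no longer try the product. Had they done so, each would have yielded at most $m(x-\varepsilon)a-r<0$. Therefore
\[
 0\ge\frac{G(x-\varepsilon)}{Q(x)}\ge[m(x)+k\varepsilon]\,\E_x\Fb(y+\varepsilon)-r.
\]
The right side is zero at $\varepsilon=0$. Its derivative there must be nonpositive, so $k\phi\le m(x)\E_xF'(y)$.

Define $\bar y$ by $\Fb(\bar y)=\phi$. The function $q\mapsto F'(\Fb^{-1}(q))$ has derivative $-F''/F'$ evaluated at $\Fb^{-1}(q)$. It is concave because the density is log-concave. Jensen's inequality gives $\E_xF'(y)\le F'(\bar y)$. With~\eqref{eq:ifr},
\[
 L(\bar y)\le\frac{\phi^2}{F'(\bar y)}\le\frac{m(x)\phi}{k}=\frac rk\le e+\sigma=L(z(e)).
\]
Thus $\bar y\ge z(e)$ and $\phi\le a(e)$. The bound on $\tau$ follows from~\eqref{eq:tau}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
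An optimal policy has a limit outcome whose revenue is at least~\eqref{eq:P} for every policy with $\kappa\le1$ and $u>0$. In particular, this revenue is at least $\bar P(\rho)>0$. The outcome is therefore active and has $\tau>0$. Write $\Omega(U)=H(U)(V^*-U)$. By log-concavity, $\Omega'>0$ on $(0,U^m)$ and $\Omega'<0$ above $U^m$. We have $\bar P(\rho)=\Omega(\bar u(\rho))$, and $\bar u(\rho)-U^m$ has the sign of $t^*-t$.

\paragraph{Step 1: No optimal policy has $r>0$ and $e\le\rho$.}
At such a policy $e>f$. Equation~\eqref{eq:account} with $d=e$ gives $U<\bar u(e)$. Lemma~\ref{lem:retention} gives $0<\tau\le\bar\tau(e)$. Revenue is therefore strictly below $\bar P(e)$.

\paragraph{Step 2: If $t\ge t^*$, no optimal policy has $e>\rho$.}
Such a policy has $r>0$ and $f<\rho$. Equation~\eqref{eq:account} with $d=\rho$ gives $U<\bar u(\rho)\le U^m$ and $\tau\le V^*-U$. Revenue is at most $\Omega(U)<\bar P(\rho)$.

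\paragraph{Step 3: Policies with $r=0$.}
If $t\le t^*$ and $d<\rho$, then $\bar u(d)>\bar u(\rho)\ge U^m$. Hence $\bar P(d)\le\Omega(\bar u(d))<\bar P(\rho)$. With Steps 1 and 2, this proves (b). If $t>t^*$, then~\eqref{eq:Vder} gives $\bar P'(\rho)=-N(\rho)\Omega'(\bar u(\rho))<0$. Full consumer payment is then not optimal, which proves (c).

\paragraph{Step 4: Low commissions.}
Let $t<t^*$. Policies $(f,0)$ with $f$ near $\rho$ have $\kappa<1$ and $u>0$. By~\eqref{eq:uder}, \eqref{eq:Vder}, and~\eqref{eq:P},
\[
 P_f(\rho,0)=\frac{tN(\rho)}k\,\Omega'(\bar u(\rho))<0.
\]
Some policy therefore earns more than $\bar P(\rho)$. By Step 3, every optimal policy has $r>0$. Step 1 then gives $e>\rho$, proving (a).

\paragraph{Step 5: Part (d).}
All policies now have $\kappa\le1$, so an optimal policy maximizes~\eqref{eq:P} over policies with $u>0$. Suppose it has $r>0$ and $b>0$. Since $u_b>0$, we can raise $f$ slightly and adjust $b$ to hold $u$ fixed. This raises $V(f)$ and hence revenue, a contradiction.

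For the last claim, let $p^{**}$ be the break-even price at $(0,0)$. Every other policy has $p^*<p^{**}$ and $0<u\le z(0)-p^*$. Its revenue is at most $tp^*H(z(0)-p^*)$. The function $pH(z(0)-p)$ is strictly log-concave, and the elasticity condition makes its derivative nonnegative at $p^{**}$. It is therefore strictly increasing up to $p^{**}$, and $(0,0)$ is the unique maximizer.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:instruments}}
A charge $\alpha w$ per inspection costs a firm $w$ per expected trial. The pricing game is then the original one with $(c,r)$ replaced by $(c+w,r+w)$. Lemmas~\ref{lem:poor} and~\ref{lem:structure} do not use the restriction $f+r\le\rho$, and their proofs allow $t$ and $w$ to converge along the sequence.

Firms earn zero, so the platform receives the surplus per participant less $U$. That surplus is $V^*D-\Delta(\rho)$, as in~\eqref{eq:account}. Revenue is thus at most $\Omega(U^m)$. Equality requires $\Delta(\rho)=0$, and hence $f=\rho$.

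In case (a), $t^*$ and $(\rho,0)$ attain the bound. In case (b), take $(\rho,0)$ and $w=a(\rho)[kc/(1-t^*)-c]$. This lies in $(0,1)$ because $c/(1-t^*)<c+V^*\le1$. The break-even price is $c/(1-t^*)$, so $u=U^m$. The stated inequality is exactly $\kappa\le1$ for liability $w$, and the bound is attained.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:small}}
Here $a=\sqrt{2(f+\sigma)}$ has order $\sqrt\rho$, and $\kappa\le1/(2k\xi)<1$. For small $\rho$, we have $u>0$ at every policy. Both $\Fb(y^*)$ and $y^*-z$ are at most $a$, and $L(y^*)-L(\hat z)\le\sigma$. Hence $A=O(\rho)$, and uniformly over policies,
\[
 p^*=\bar p+\frac r{ka}+O(\rho),\qquad U=1-\bar p-a-\frac r{ka}+O(\rho).
\]
Under either revenue model, revenue divided by $H(1-\bar p)$ equals $t\bar p+\Phi+O(\rho)$, where
\[
 \Phi=-t\mathcal Ea+\frac{t(1-\mathcal E)r/k-b}{a}.
\]
The function $\Phi/\sqrt\rho$ depends only on the shares $(f,b)/\rho$ and is continuous. It suffices to show that its unique maximizer is as stated.

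For given $f$, the remainder $\rho-f$ goes to firms if $t(1-\mathcal E)/k>-1$, which is equivalent to $t\mathcal E<1$. It goes to the platform if $t\mathcal E>1$. When $\mathcal E\le1$, the resulting value of $\Phi$ falls strictly with $f$, so $f=0$. Otherwise $0<\lambda\le1$, and
\[
 \Phi=-t\mathcal E\Big[\Big(1-\frac\lambda2\Big)a+\frac{\lambda(\rho+\sigma)}a\Big].
\]
This is strictly concave in $a$ and peaks where $f+\sigma=\lambda(\rho+\sigma)/(2-\lambda)$. Imposing $f\ge0$ gives the formula. If $t\mathcal E=1$, then $\lambda=1$ and $f=\rho$, so the maximizer is again unique.

Consumer surplus is lowest, to leading order, where $a+r/(ka)$ is highest. This requires $b=0$. On that edge, the derivative with respect to $a$ is $1-1/(2k)-(\rho+\sigma)/(ka^2)\le1-1/k<0$. The unique maximizer is $f=0$.\hfill$\square$

\section{Consumer surplus and total welfare}\label{app:welfare}

\subsection{Proof of Proposition~\ref{prop:welfare}}
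With surplus $V=U+\tau$ per participant, total welfare is
\[
 W(U,V)=H(U)(V-U)+\int_0^UH.
\]
It increases in $V$, and it increases in $U$ while $U<V$. An inactive outcome has $CS=W=0$, and both claims then follow from viability. Take an active outcome.

If $e\ge\rho$, equation~\eqref{eq:account} gives $U<\bar u(\rho)<V^*$ and $V<V^*$. This proves (a). If $e<\rho$, it gives $U<\bar u(e)$, which is the claim about consumer surplus in (b). If in addition $U<\bar u(\rho)$ or $V\le0$, full consumer payment gives higher welfare. In the remaining case, Lemma~\ref{lem:retention} gives $0<V\le V(e)D-\Delta(e)$, so $V<V(e)$. Choose $d\in(e,\rho]$ with $\bar u(d)=U$. The policy $(d,\rho-d)$ has the same utility and the higher surplus $V(d)$.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:adwelfare}}
By Appendix~\ref{app:common}, every policy has $\kappa<1$ and $u>0$.

\paragraph{Step 1: Prominence is a small perturbation.}
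For small $\alpha$, formula~\eqref{eq:beta} defines $\beta$ on all of $[z,y^m]$, with $U(y)=u+\alpha[L(y)-f-\sigma_0]$. As in Appendix~\ref{app:single}, $\beta(z)>0>\beta(y^m)$, and the derivative of $\beta$ in $y$ is negative and bounded away from zero. Its policy derivatives are bounded. These bounds are uniform in small $\alpha$, so the zero $\tilde y$ of $\beta$ is uniformly Lipschitz in $(f,b)$.

We have $y^*=\min\{\tilde y,\hat z\}$. The values of $y^m$ are bounded away from one, and $\hat z$ is Lipschitz wherever it is bounded away from one. Hence $y^*$ is uniformly Lipschitz. Total welfare is $CS+P^{\mathrm{ad}}$ under either revenue model. By~\eqref{eq:limits}, each of
\[
 U-u,\qquad P^0-P,\qquad P^{\mathrm{ad}}-P,\qquad W-W(u,V(f))
\]
has size and Lipschitz constant $O(\alpha)$, where $P$ is given by~\eqref{eq:P}.

\paragraph{Step 2: Consumer surplus and welfare.}
The derivatives in~\eqref{eq:uder} are bounded away from zero. For small $\alpha$, utility is therefore strictly increasing in both $f$ and $b$. This proves (a). On the edge $b=0$, the derivative of $W(u,V(f))$ is $H(u)V'(f)+H'(u)tp^*u_f$. It is positive and bounded away from zero, so $W$ also increases strictly along that edge.

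\paragraph{Step 3: The platforms' choices.}
Every maximizer of $P$ has $b=0$ and $r>0$, by the proof of Proposition~\ref{prop:main}. At such a point $P_b\le0$. Equality would give $P_f=H(u)V'(f)>0$, which is impossible. By compactness, $P_b$ is negative and bounded away from zero on a neighborhood of the set of maximizers. For small $\alpha$, the maximizers of $P^0$ and $P^{\mathrm{ad}}$ lie in this neighborhood, where both functions fall strictly with $b$. Hence both platforms choose $b=0$.

Let $f^0$ and $f^{\mathrm{ad}}$ be their choices. Adding the two optimality inequalities gives $A(f^{\mathrm{ad}},0)\ge A(f^0,0)$. Since $A_f>0$, we obtain $f^{\mathrm{ad}}\ge f^0$. This proves (b), and Step 2 gives (c).\hfill$\square$

\end{document}
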